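\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\hy}{\hat{\mathbf{y}}}

\begin{document}

\title{A Sliding-Window Proof of the Unified\\ D-F and C-F Relay Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Xie established an achievable rate for networks in which $M$ relay nodes perform multi-level decode-and-forward (D-F) and the others perform compress-and-forward (C-F). Their proofs nest $M+1$ levels of blocks, so that each D-F node can decode backward before its successors do. In this paper, the same theorem is proved with neither nested blocks nor backward decoding. The rate constraint at each decoder turns out to be a difference of two minima of entropy expressions. It therefore splits into a telescoping sum with one term for each upstream node, and an ordinary sliding-window decoder collects these terms one at a time. The proof is self-contained, and it also shows that the two forms of the rate given by Wu and Xie are equal.
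\end{abstract}

\section{Introduction}

In a relay channel \cite{vdM}, intermediate nodes assist a source in reaching a destination. The two basic forms of assistance are due to Cover and El Gamal \cite{CEG}. A \emph{decode-and-forward} (D-F) relay recovers the message and then transmits it together with the source. A \emph{compress-and-forward} (C-F) relay sends a description of what it has heard.

\subsection{D-F and C-F used separately}

Suppose that all relays use D-F, along a route $0\to1\to\cdots\to M+1$ from the source to the destination. Xie and Kumar \cite{XK} showed that node $k$ can decode at any rate below
\begin{equation}\label{eq:df}
I(X_0,\ldots,X_{k-1};Y_k|X_k,\ldots,X_M)=\sum_{j=0}^{k-1}I(X_j;Y_k|X_{j+1},\ldots,X_M).
\end{equation}
Their decoder uses a sliding window, a device that goes back to Carleial \cite{Carleial}, and gains one term of the sum from each of $k$ consecutive blocks. Backward decoding gives the same rate \cite{KGG}.

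When all relays use C-F, the benchmark is the rate of noisy network coding \cite{LKEC}, \cite{YA}, which is a minimum over cuts. It can be improved by letting the decoder use only a subset of the relays and treat the rest as noise. The best subset was identified in \cite{WX13}; see also \cite{HK}.

\subsection{Networks with both D-F and C-F relay nodes}

Wu and Xie \cite{WX} proved a theorem that contains both results, with every D-F node enjoying the full help of the C-F nodes. The obstacle they identified is one of timing. A node must wait for many blocks to profit from the C-F relays, yet it must decode early to be of use downstream. They overcame it with $B^{M+1}$ nested blocks, in which the $k$-th node of the route decodes backward once every $B^k$ blocks and dummy messages are inserted at every level. They gave two such proofs, which take the C-F error analysis from \cite{WX13} and from \cite{LKEC}, respectively.

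We know of no other proof of their theorem. Other combinations of the two strategies, with different rate expressions, appear in \cite{HK}, \cite{BP}, \cite{LC}. In particular, the D-F relays of \cite{BP} decode forward, and the resulting rate loss is discussed there.

\subsection{A chain rule for the unified rate}

A minimum over cuts does not appear to obey a chain rule such as \eqref{eq:df}. We observe that it does, once the subset of C-F relays is optimized. The constraint of \cite{WX} at node $k$ can be written as
\begin{equation}\label{eq:idea}
R<\mu_k-\mu_0=\sum_{j=0}^{k-1}(\mu_{j+1}-\mu_j),
\end{equation}
where $\mu_j$ is the minimum, over sets of C-F relays, of an entropy expression conditioned on $X_j,\ldots,X_M$. We group the blocks into frames of one common length and run the scheme of \cite{XK} frame by frame. From the frame in which node $j$ sends the message, the decoder gains $\mu_{j+1}-\mu_j$ by using the C-F relays that attain $\mu_j$. Thus \emph{the set of C-F relays in use changes as the window is traversed}, and the timing conflict never arises.

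The contribution of this paper is the identity \eqref{eq:idea} together with this decoder. The other ingredients are borrowed, although everything needed is proved below. The repetition of a message within a frame, and the union bound over undecoded compression indices, come from \cite{LKEC}. The randomized compressor and its analysis by Jensen's inequality come from Yassaee, Aref and Gohari \cite{YAG}. Submodularity is a familiar tool for relay networks \cite{YA}, \cite{PE}, and related identities among cut values are used in \cite{WX13}, \cite{BP}. The quantities $\mu_j$ are akin to the ``min form'' of Bandemer, El Gamal and Kim \cite{BEK} for interference networks.

Section \ref{S:main} gives the model and the statements. Section \ref{S:min} derives \eqref{eq:idea}, Section \ref{S:code} contains the coding scheme and its analysis, and Section \ref{S:concl} concludes.

\section{Main Results}\label{S:main}

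The network is a discrete memoryless channel with finite alphabets, one source, one destination and $n$ relays. Each relay input is a function of that relay's past outputs. A rate is achievable if codes of at least that rate exist with average error probability tending to zero. Logarithms are to base 2.

Choose any $M\ge0$ of the relays for D-F, in any order. Name the nodes so that the source is $0$, these relays are $1,\ldots,M$ in the chosen order, and the destination is $M+1$. Our node $k$ is then the node $\pi(k+1)$ of \cite{WX}. The other relays form the C-F set $\cC$, and $c=|\cC|$. Fix any
\[
p(q)\,p(x_0,\ldots,x_M|q)\prod_{i\in\cC}p(x_i|q)\,p(\hat y_i|x_i,y_i,q).
\]
Together with the channel, this determines the joint distribution $p$ of all the variables. Write $X_\cS=(X_i:i\in\cS)$, and likewise for other letters, and put
\[
Z_j=(X_j,\ldots,X_M,Q),\qquad Z_{M+1}=Q,\qquad V_i=(X_i,\hat Y_i)\quad(i\in\cC).
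\]
For $k\in[1:M+1]$, $j\in[0:k]$ and $\cS\subseteq\cT\subseteq\cC$, let
\[
J_{k,j}(\cS,\cT)=I(X_{[0:j-1]},X_\cS;\hat Y_{\cT\setminus\cS},Y_k|X_{\cT\setminus\cS},Z_j)
-I(Y_\cS;\hat Y_\cS|Z_0,X_\cT,Y_k,\hat Y_{\cT\setminus\cS}),
\]
where $X_{[0:-1]}$ is empty.

\begin{theorem}[Wu and Xie]\label{T:ach}
A rate $R$ is achievable if, for every $k\in[1:M+1]$,
\[
R<R_k:=\max_{\cT\subseteq\cC}\ \min_{\cS\subseteq\cT}J_{k,k}(\cS,\cT).
\]
\end{theorem}

The proof uses another expression for $R_k$. For $\cU\subseteq\cC$, define
\begin{equation}\label{eq:h}
h_{k,j}(\cU)=H(Y_k,V_\cU|Z_j)-\sum_{i\in\cU}a_i,\qquad
\mu_{k,j}=\min_{\cU\subseteq\cC}h_{k,j}(\cU),
\end{equation}
where $a_i=H(X_i|Q)+H(\hat Y_i|X_i,Y_i,Q)$.

\begin{theorem}\label{T:min}
For every $k\in[1:M+1]$, the following hold.

i) $R_k=\mu_{k,k}-\mu_{k,0}$.

ii) Among the sets $\cT\subseteq\cC$ that satisfy
\begin{equation}\label{eq:dec}
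J_{k,0}(\cS,\cT)>0\quad\text{for all nonempty }\cS\subseteq\cT,
\end{equation}
there is one, $\cD_k$, that contains all the others. The maximum defining $R_k$ is attained at $\cT=\cD_k$.
\end{theorem}

\begin{remark}
Theorem \ref{T:ach} is \cite[Thm 2.2]{WX}, and part ii) of Theorem \ref{T:min} is \cite[Thm 2.3]{WX}. Together they give \cite[Thm 2.1]{WX}, which states the rate in terms of $\cD_k$. All of the nodes $1,\ldots,M+1$ will decode, so the extension to several destinations noted in \cite{WX} is covered too.
\end{remark}

Whenever $k$ is fixed, we abbreviate $h_{k,j}$ and $\mu_{k,j}$ to $h_j$ and $\mu_j$.

\section{The Unified Rate as a Difference of Two Minima}\label{S:min}

Fix $k$. Theorem \ref{T:min} follows from the two relations
\begin{align}
J_{k,j}(\cS,\cT)&=h_j(\cT\setminus\cS)-h_0(\cT),\label{eq:diff}\\
h_j(\cU\cap\cT)-h_0(\cT)&\le h_j(\cU)-h_0(\cU\cup\cT)\qquad(\cU,\cT\subseteq\cC).\label{eq:sub}
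\end{align}

To obtain \eqref{eq:diff}, put $\cU=\cT\setminus\cS$. The two mutual informations in $J_{k,j}$ equal, respectively,
\begin{gather*}
H(Y_k,\hat Y_\cU|X_\cU,Z_j)-H(Y_k,\hat Y_\cU|X_\cT,Z_0),\\
H(\hat Y_\cS|Y_k,\hat Y_\cU,X_\cT,Z_0)-\sum_{i\in\cS}H(\hat Y_i|X_i,Y_i,Q).
\end{gather*}
Their difference is
\[
H(Y_k,\hat Y_\cU|X_\cU,Z_j)-H(Y_k,\hat Y_\cT|X_\cT,Z_0)+\sum_{i\in\cS}H(\hat Y_i|X_i,Y_i,Q).
\]
This equals $h_j(\cU)-h_0(\cT)$, because $H(X_\cU|Z_j)=\sum_{i\in\cU}H(X_i|Q)$ and likewise for $H(X_\cT|Z_0)$.

In \eqref{eq:sub} the terms $a_i$ cancel. What remains is
\[
H(V_{\cU\setminus\cT}|Y_k,V_\cT,Z_0)\le H(V_{\cU\setminus\cT}|Y_k,V_{\cU\cap\cT},Z_j),
\]
which holds because conditioning reduces entropy.

\emph{Part i):} By \eqref{eq:diff},
\[
\min_{\cS\subseteq\cT}J_{k,k}(\cS,\cT)=\min_{\cU\subseteq\cT}h_k(\cU)-h_0(\cT).
\]
This is at most $\mu_k-\mu_0$ for every $\cT$, by \eqref{eq:sub} with $j=k$ and $\cU$ a minimizer of $h_k$. It is at least $\mu_k-\mu_0$ when $\cT$ minimizes $h_0$. Hence $R_k=\mu_k-\mu_0$, and every minimizer of $h_0$ attains the maximum.

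\emph{Part ii):} By \eqref{eq:diff}, condition \eqref{eq:dec} says that $h_0$ is larger on each proper subset of $\cT$ than on $\cT$. Let $\cD_k$ be a minimizer of $h_0$ with the fewest elements. It satisfies \eqref{eq:dec}, and it attains the maximum. For any $\cT$, \eqref{eq:sub} with $j=0$ and $\cU=\cD_k$ gives $h_0(\cD_k\cap\cT)\le h_0(\cT)$. If $\cT$ satisfies \eqref{eq:dec}, this forces $\cT\subseteq\cD_k$. \hfill$\blacksquare$

\section{Unified Relay Framework With Sliding-Window Decoding}\label{S:code}

We now prove Theorem \ref{T:ach}. The source sends $F$ messages $w_1,\ldots,w_F$ in $F+M$ frames. A frame has $B$ blocks, and a block has $N$ channel uses. Write $w^f=(w_1,\ldots,w_f)$, where $w^f$ is empty for $f\le0$ and $w_f=1$ for $f>F$. We first picture the case $M=1$; the proof that follows it applies to every $M$.

\subsection{Single D-F relay node ($M=1$)}

Table \ref{tab} shows the schedule. The destination tests a candidate for $w_f$ twice. In frame $f$ it knows $X_1$ and tests the source's codeword, which yields $\mu_1-\mu_0$. In frame $f+1$ it tests the relay's codeword and treats the source's new layer as noise, which yields $\mu_2-\mu_1$. The two tests may use different C-F relays, and their sum is $\mu_2-\mu_0=R_2$.

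\begin{table}[htb]
\caption{The schedule with one D-F relay node}\label{tab}
\centering
\begin{tabular}{lccccc}
\toprule
Frame & $1$ & $2$ & $\cdots$ & $F$ & $F+1$\\
\midrule
Node 0 sends & $\bx_0(w^1)$ & $\bx_0(w^2)$ & $\cdots$ & $\bx_0(w^F)$ & $\bx_0(w^{F+1})$\\
Node 1 sends & $\bx_1(w^0)$ & $\bx_1(w^1)$ & $\cdots$ & $\bx_1(w^{F-1})$ & $\bx_1(w^F)$\\
Node 1 decodes & $w_1$ & $w_2$ & $\cdots$ & $w_F$ & --\\
Node 2 decodes & -- & $w_1$ & $\cdots$ & $w_{F-1}$ & $w_F$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Any number of D-F relay nodes}

Let $0<R<\min_kR_k$, and let each message be uniform on $[1:\lceil2^{NBR}\rceil]$. Choose $\epsilon>0$ so that
\begin{equation}\label{eq:eps}
R+(M+1)\delta<\min_kR_k,\qquad\text{where }\delta=(9c+5)\epsilon.
\end{equation}
For $i\in\cC$, put $I_i=I(Y_i;\hat Y_i|X_i,Q)$ and $L_i=\lceil2^{N(I_i+5\epsilon)}\rceil$. Fix $F$, and fix $B\ge1$ with $B\epsilon\ge\sum_{i\in\cC}(I_i+6\epsilon)$. Only $N$ will tend to infinity. For $N\ge1/\epsilon$,
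\begin{equation}\label{eq:L}
L_i\le2^{N(I_i+6\epsilon)},\qquad\prod_{i\in\cC}L_i\le2^{NB\epsilon}.
\end{equation}

Boldface letters denote sequences of length $N$, and $p$ is extended to them as a product distribution. A tuple of sequences is \emph{typical} if each of its sub-tuples $\bu$ satisfies $|{-N^{-1}}\log p(\bu)-H(U)|\le\epsilon$. By the law of large numbers, a tuple drawn from $p$ is typical with probability tending to one. If $(\bu,\bu')$ is typical, then
\begin{equation}\label{eq:typ}
2^{-N(H(U|U')+2\epsilon)}\le p(\bu|\bu')\le2^{-N(H(U|U')-2\epsilon)}.
\end{equation}
In particular, for any fixed $\bu'$, at most $2^{N(H(U|U')+2\epsilon)}$ choices of $\bu$ make $(\bu,\bu')$ typical.

\medskip
\emph{Codebook Generation:} Every block has its own independent codebook, and we omit the block from the notation. For a block of frame $g$, draw $\bq$ from $p(\bq)$ and set $\bz_{M+1}(\cdot)=\bq$. Each further entry is drawn independently given the sequences on which it is conditioned.

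i) For $j=M,\ldots,0$ and each possible $w^{g-j}$, draw $\bx_j(w^{g-j})$ from $p(\bx_j|\bz_{j+1}(w^{g-j-1}))$. Set $\bz_j(w^{g-j})=(\bx_j(w^{g-j}),\bz_{j+1}(w^{g-j-1}))$.

ii) For $i\in\cC$ and $l,l'\in[1:L_i]$, draw $\bx_i(l)$ from $p(\bx_i|\bq)$ and $\hy_i(l'|l)$ from $p(\hy_i|\bx_i(l),\bq)$. Set $\bv_i(l,l')=(\bx_i(l),\hy_i(l'|l))$.

\medskip
\emph{Encoding:} i) In every block of frame $g$, node $j\in[0:M]$ sends $\bx_j(w^{g-j})$. A D-F relay uses its own estimates of the messages.

ii) Relay $i\in\cC$ starts each frame with $l_{i,0}=1$. In block $b\in[1:B]$ of the frame, it sends $\bx_i=\bx_i(l_{i,b-1})$ and receives $\by_i$. It then selects $l_{i,b}=l$ with probability proportional to $\rho_i(\hy_i(l|l_{i,b-1}))$, where
\[
\rho_i(\hy)=\frac{p(\hy|\bx_i,\by_i,\bq)}{p(\hy|\bx_i,\bq)}.
\]
If all these weights are zero, it selects $l_{i,b}=1$.

\medskip
\emph{Decoding:} Node $k\in[1:M+1]$ decodes $w_f$ at the end of frame $f+k-1$, using its earlier estimates for $w^{f-1}$. This is in time for frame $f+k$, where a D-F relay $k$ first needs $w_f$.

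For $j\in[0:k-1]$, let $\cT_j$ be a minimizer of $h_j=h_{k,j}$. A candidate $w$ \emph{passes test $j$} if there are indices $\lambda_{i,b}\in[1:L_i]$, for $i\in\cT_j$ and $b\in[0:B]$, such that
\begin{equation}\label{eq:test}
\Big(\bz_j(w^{f-1},w),\ \big(\bv_i(\lambda_{i,b-1},\lambda_{i,b})\big)_{i\in\cT_j},\ \by_k\Big)
\end{equation}
is typical in every block $b\in[1:B]$ of frame $f+j$. The node outputs the unique candidate that passes all $k$ tests, or $1$ if there is no unique such candidate.

\medskip
\emph{Error Analysis:} The network evolves, up to its first wrong decision, exactly like one in which all encoders and decoders are supplied with the true earlier messages. It therefore suffices to bound the probability of a wrong decision in the latter network, which we consider from now on.

\smallskip
a) \emph{The true message passes.} Fix a block and condition on the messages and on all earlier blocks. The current codebook is independent of these, so $\bq$, the channel inputs and the channel outputs are distributed according to $p$. Given also these sequences, the lists $\hy_i(\cdot|l_{i,b-1})$ are independent across $i$. The entries of list $i$ are i.i.d.\ with law $p(\cdot|\bx_i,\bq)$, and each has expected weight at most $1$.

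Let $\Sigma$ be the total weight of entries $2,\ldots,L_i$. By symmetry and Jensen's inequality, the entry that relay $i$ selects equals a given $\hy$ of positive weight with probability
\[
L_i\,p(\hy|\bx_i,\bq)\,\mathsf{E}\left[\frac{\rho_i(\hy)}{\rho_i(\hy)+\Sigma}\right]
\ge\frac{p(\hy|\bx_i,\by_i,\bq)}{1+\rho_i(\hy)/L_i}.
\]
On a typical tuple, \eqref{eq:typ} gives $0<\rho_i\le2^{N(I_i+4\epsilon)}\le2^{-N\epsilon}L_i$. So the full tuple of the block, consisting of $\bq$, the inputs, the outputs and the selected entries, takes each typical value with at least $(1+2^{-N\epsilon})^{-c}$ times its probability under $p$. It is therefore typical with probability tending to one. The number of blocks is fixed, so with probability tending to one every true message passes every test, with $\lambda_{i,b}=l_{i,b}$.

\smallskip
b) \emph{A false message rarely passes test $j$.} Call a codebook entry \emph{used} if it is $\bq$, a transmitted codeword, or a member of a list $\hy_i(\cdot|l_{i,b-1})$ from which a relay selects. Let $\cH$ record the messages, the used entries, the selected indices and the channel outputs. Which entries of a block are used is decided by the messages and the earlier blocks, and the unused entries affect no signal. Hence, given $\cH$, the unused entries keep the conditional laws with which they were generated, and they are independent from block to block.

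Fix $k$, $f$, $j$, a candidate $w\ne w_f$ and an array $\lambda$. In block $b$ of frame $f+j$, let
\[
\cS=\cS_b=\{i\in\cT_j:\lambda_{i,b-1}\ne l_{i,b-1}\},\qquad\cU=\cT_j\setminus\cS.
\]
In \eqref{eq:test}, the sequences $\bz_{j+1}(w^{f-1})$, $\bv_\cU$ and $\by_k$ are determined by $\cH$, whatever the indices $\lambda_{i,b}$ are. The sequences $\bx_j(w^{f-1},w)$ and $\bv_i$, $i\in\cS$, are unused. Given $\cH$, they are independent, with laws $p(\bx_j|\bz_{j+1})$ and $p(\bv_i|\bq)$. Count their typical values and bound the probability of each by \eqref{eq:typ}. This shows that \eqref{eq:test} is typical with conditional probability at most $2^{N(E+(2c+4)\epsilon)}$, where
\begin{align*}
E&=H(X_j,V_\cS|Y_k,V_\cU,Z_{j+1})-H(X_j|Z_{j+1})-\sum_{i\in\cS}H(V_i|Q)\\
&=H(Y_k,V_{\cT_j}|Z_j)-H(Y_k,V_\cU|Z_{j+1})-\sum_{i\in\cS}(a_i+I_i)\\
&=h_j(\cT_j)-h_{j+1}(\cU)-\sum_{i\in\cS}I_i
\ \le\ \mu_j-\mu_{j+1}-\sum_{i\in\cS}I_i.
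\end{align*}
By \eqref{eq:L}, this probability is at most
\[
2^{-N(\mu_{j+1}-\mu_j-(8c+4)\epsilon)}\prod_{i\in\cS_b}L_i^{-1}.
\]
Multiply over the $B$ blocks and sum over $\lambda$. The sum factorizes, since each $\lambda_{i,b-1}$ has one true value and $L_i-1$ false ones, while $\lambda_{i,B}$ is free:
\[
\sum_\lambda\prod_{b=1}^B\prod_{i\in\cS_b}L_i^{-1}
=\prod_{i\in\cT_j}L_i\Big(1+\frac{L_i-1}{L_i}\Big)^B
\le2^{NB\epsilon}\,2^{cB}\le2^{NB(c+1)\epsilon}.
\]
Consequently,
\begin{equation}\label{eq:one}
\Pr(w\text{ passes test }j\mid\cH)\le2^{-NB(\mu_{j+1}-\mu_j-\delta)}.
\end{equation}

\smallskip
c) \emph{The exponents telescope.} The $k$ tests involve different frames, so they are independent given $\cH$. There are fewer than $2^{NBR}$ false candidates. By \eqref{eq:one} and Theorem \ref{T:min}, the probability that one of them passes all the tests is at most
\[
2^{NBR}\prod_{j=0}^{k-1}2^{-NB(\mu_{j+1}-\mu_j-\delta)}=2^{-NB(R_k-R-k\delta)},
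\]
which tends to zero by \eqref{eq:eps}.

There are only $(M+1)F$ decisions, so the total error probability tends to zero. Fixing a good realization of the codebooks and of the relays' private randomness gives deterministic codes of rate at least $RF/(F+M)$. Since $F$ and $R<\min_kR_k$ were arbitrary, Theorem \ref{T:ach} follows. \hfill$\blacksquare$

\begin{remark}
For a fixed network and distribution, a rate within $\eta$ of $\min_kR_k$ is reached with $B$ and $F$ of order $1/\eta$. The scheme then has $O(\eta^{-2})$ blocks, and each message is decoded within $(M+1)B$ blocks of its first transmission. For $M\ge1$, the nested schemes of \cite{WX} lose a factor $(1-1/B)^M$ in rate, and so they use at least on the order of $\eta^{-(M+1)}$ blocks. This comparison concerns only the number of blocks, not their length or the cost of decoding.
\end{remark}

\section{Conclusion}\label{S:concl}

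The unified D-F and C-F rate of Wu and Xie is a difference of two minima, and for this reason it obeys a chain rule along the D-F route. Sliding-window decoding therefore achieves it, provided that each frame of the window is tested with its own set of C-F relays. One frame length serves every node, and no nesting or backward decoding is required.

\begin{thebibliography}{99}

\bibitem{vdM} E.~C. van der Meulen, ``Three-terminal communication channels,'' \emph{Adv. Appl. Probab.}, vol.~3, pp.~120--154, 1971.

\bibitem{CEG} T.~M. Cover and A.~El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, pp.~572--584, 1979.

\bibitem{XK} L.-L. Xie and P.~R. Kumar, ``An achievable rate for the multiple-level relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~1348--1358, 2005.

\bibitem{Carleial} A.~B. Carleial, ``Multiple-access channels with different generalized feedback signals,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, pp.~841--850, 1982.

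\bibitem{KGG} G.~Kramer, M.~Gastpar, and P.~Gupta, ``Cooperative strategies and capacity theorems for relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~3037--3063, 2005.

\bibitem{LKEC} S.~H. Lim, Y.-H. Kim, A.~El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~3132--3152, 2011.

\bibitem{YA} M.~H. Yassaee and M.~R. Aref, ``Slepian--Wolf coding over cooperative relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~3462--3482, 2011.

\bibitem{WX13} X.~Wu and L.-L. Xie, ``On the optimal compressions in the compress-and-forward relay schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013; arXiv:1009.5959.

\bibitem{HK} J.~Hou and G.~Kramer, ``Short message noisy network coding with a decode-forward option,'' arXiv:1304.1692, 2013.

\bibitem{WX} X.~Wu and L.-L. Xie, ``A unified relay framework with both D-F and C-F relay nodes,'' arXiv:1209.4889, 2012.

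\bibitem{BP} A.~Behboodi and P.~Piantanida, ``Mixed noisy network coding and cooperative unicasting in wireless networks,'' arXiv:1307.0991, 2013.

\bibitem{LC} S.-H. Lee and S.-Y. Chung, ``Noisy network coding with partial DF,'' arXiv:1505.05435, 2015.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\bibitem{PE} F.~Parvaresh and R.~Etkin, ``Efficient capacity computation and power optimization for relay networks,'' arXiv:1111.4244, 2011.

\bibitem{BEK} B.~Bandemer, A.~El Gamal, and Y.-H. Kim, ``Optimal achievable rates for interference networks with random codes,'' arXiv:1210.4596, 2012.

\end{thebibliography}

\end{document}
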